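\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\XX}[2]{{}_{#1}\mathcal{X}_{#2}}
\newcommand{\NXN}{\XX NN}
\newcommand{\MXM}{\XX MM}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\iob}{\bar\iota}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
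\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{\bf On $\al$-Induction, Gauss Sums and\\
Modular Invariants for Subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\"ockenhauer, Evans and Kawahigashi
that the matrix $Z_{\la,\mu}=\lan\al^+_\la,\al^-_\mu\ran$ of a braided subfactor
$N\subset M$ commutes with the S- and T-matrices. We compute the trace of one
compressed braiding operator and compare it with the trace of its adjoint.
This shows that the two $\al$-inductions agree on the Gauss sum
$\sum_\si d_\si\om_\si^{-1}[\si]$, and the theorem follows by Frobenius
reciprocity. The braiding may be degenerate. For a non-degenerate braiding we
also recover the generating property of $\al$-induction, and we obtain the
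decompositions of the $M$-$M$ fusion rule algebra and of its action on the
$M$-$N$ sectors together from one orthogonality relation.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the A-D-E classification of the $SU(2)$ partition functions \cite{CIZ},
it has been observed repeatedly that modular invariants carry information about
graphs and fusion rules. The chiral data of a rational conformal field theory
provide matrices $S$ and $T$ representing $SL(2;\mathbb Z)$, and a modular
invariant is a matrix $Z$ with
\[ SZ=ZS\,,\qquad TZ=ZT\,,\qquad Z_{\la,\mu}\in\{0,1,2,\dots\}\,,\qquad
Z_{0,0}=1\,. \]
Nothing in these conditions suggests that the entries of $Z$ should be
dimensions of representations of an algebra. Subfactor theory explains both
where such matrices come from and why their entries have this meaning.

Longo and Rehren \cite{LR} used a braiding to extend endomorphisms $\la$ of a
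factor $N$ to endomorphisms $\al^\pm_\la$ of a larger factor $M$. The
construction was developed by Xu \cite{X} and by B\"ockenhauer and Evans
\cite{BE1,BE2}, and is known as $\al$-induction. Combining it with Ocneanu's
double triangle algebra \cite{O}, B\"ockenhauer, Evans and Kawahigashi proved
that $Z_{\la,\mu}=\lan\al^+_\la,\al^-_\mu\ran$ commutes with the S- and
T-matrices of any finite braided system compatible with $N\subset M$
\cite[Thm.~5.7]{BEK}. For a non-degenerate braiding they showed further that
the two inductions generate all $M$-$M$ sectors, that the $M$-$M$ fusion rule
algebra is $\bigoplus_{\la,\mu}\mathrm{Mat}(Z_{\la,\mu})$, and that the summands
with $\la=\mu$ make up its action on the $M$-$N$ sectors
\cite[Thms.~5.10, 6.8, 6.12]{BEK}. We shall prove all four statements.

Several other proofs are known. Evans \cite[Sect.~4]{E} gave an algebraic proof
of the commutation with $S$, noting that the commutation with $T$ already has a
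simple one. Fuchs, Runkel and Schweigert obtained modular invariance from
three-dimensional topological field theory \cite{FRS1}, and later gave a
categorical proof of the decomposition of the fusion rule algebra \cite{FRS2}.
Kong and Runkel \cite{KR} characterized modular invariance of commutative
Frobenius algebras by a dimension condition, which Hardiman and King combined
with the tube category \cite{H,KH}. Ostrik \cite{Os} pointed out that these
results are special cases of facts about the Drinfeld centre. Liu, Ming, Wang
and Wu \cite{LMWW} gave quick proofs of all of them inside their alterfold
topological field theory. These categorical proofs of modular invariance are
formulated for non-degenerate braidings, and each rests on a field theory or on
the structure theory of the centre.

Our starting point is that the S-matrix is built from fusion coefficients,
statistical dimensions $d_\si$ and statistics phases $\om_\si$. Because of
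this, once $Z$ commutes with $T$, commutation with $S$ is a two-line
consequence of the identity
\begin{equation}
\sum_\si d_\si\om_\si^{-1}\,[\al^+_\si]=\sum_\si d_\si\om_\si^{-1}\,[\al^-_\si]\,.
\label{gauss}
\end{equation}
To prove it we compute the trace of a single operator made from the braiding
$\eps^+$. Replacing $\eps^+$ by $\eps^-$ replaces the operator by its adjoint,
and (\ref{gauss}) just says that the two traces are complex conjugate. The
argument needs no averaging over the system, and it uses neither non-degeneracy
nor finiteness. Weighted sums of statistics phases are familiar from induction
to the Drinfeld centre \cite{NS}, but we have not found (\ref{gauss}), or this
route to modular invariance, in the literature.

The ingredients for the non-degenerate case are known, and our contribution
there is to shorten the argument. That the generating property follows from
modular invariance was noticed in \cite[Prop.~3.1]{BE4}. The representations we
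use are those of \cite{FRS2}, see also \cite{ENO}. Their orthogonality, the
counterpart of \cite[Lemma~6.2]{BEK}, comes down to M\"uger's observation
\cite{M} that a non-degenerately braided category and its opposite embed fully
into the centre. We treat the $N$-$N$, $N$-$M$, $M$-$N$ and $M$-$M$ sectors as
one algebra. Orthogonality then has to be checked only in $N$, completeness
reduces to one numerical identity, and the $M$-$N$ sectors need no separate
argument.

We quote only the calculus of conjugates and traces, the elementary properties
of $\al$-induction, and Rehren's theorem on the S-matrix. No result of
\cite{BEK} is assumed. We work directly in the fusion rule algebra, which
\cite{BEK} realizes as the horizontal centre of the double triangle algebra;
the diagrams that represent its elements there are not discussed.

Section~\ref{sec-prelim} collects the preliminaries. In Sect.~\ref{sec-modinv}
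we prove (\ref{gauss}), modular invariance and the generating property.
Section~\ref{sec-rep} treats the representations of the fusion rules, and
Sect.~\ref{sec-concl} contains some final remarks.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Morphisms, sectors and traces}

For type III factors $A,B$, let $\Mor(A,B)$ be the set of unital
$*$-homomorphisms $x:A\to B$ of finite statistical dimension $d_x$. We write
$[x]$ for the sector of $x$, $\bar x$ for a conjugate, $\Hom(x,y)$ for the space
of intertwiners and $\lan x,y\ran$ for its dimension. For $s\in\Hom(x,x')$ and
$t\in\Hom(y,y')$ we put $s\ot t=s\,x(t)\in\Hom(xy,x'y')$. Thus $1_x\ot t=x(t)$,
while $s\ot1_y$ is the operator $s$ regarded as an element of $\Hom(xy,x'y)$.

We recall the following facts from \cite{LRo}. There are standard solutions
$r_x\in\Hom(\id_A,\bar xx)$ and $\bar r_x\in\Hom(\id_B,x\bar x)$ of the conjugate
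equations, characterized up to unitary equivalence by
\[ \bar r_x^*\,x(r_x)=1\,,\qquad r_x^*\,\bar x(\bar r_x)=1\,,\qquad
r_x^*r_x=d_x1\,,\qquad \bar r_x^*\bar r_x=d_x1\,. \]
The scalars $\bar r_x^*f\bar r_x$ and $r_x^*\bar x(f)r_x$ coincide for
$f\in\Hom(x,x)$. They define a faithful positive trace $\Tr(f)$, with
\[ \Tr(fg)=\Tr(gf)\,,\qquad \Tr(f\ot g)=\Tr(f)\Tr(g)\,,\qquad \Tr(1_x)=d_x \]
whenever the expressions make sense. Every intertwiner space carries the inner
product $(f|g)=\Tr(f^*g)$, and $\|\cdot\|$ always denotes the associated norm.
The Frobenius map $t\mapsto\bar x(t)r_x$ from $\Hom(xy,z)$ to $\Hom(y,\bar xz)$
is unitary, as is its right-handed version.

The partial trace of $f\in\Hom(yx,zx)$ is
$R_x(f)=z(\bar r_x^*)\,f\,y(\bar r_x)\in\Hom(y,z)$. The map $R_x$ is the Hilbert
space adjoint of $g\mapsto g\ot1_x$. It preserves $\Tr$ and satisfies
\begin{equation}
R_{xy}=R_xR_y\,,\qquad R_x(1_y\ot f)=1_y\ot R_x(f)\,,\qquad
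R_x\big((g\ot1_x)f(h\ot1_x)\big)=g\,R_x(f)\,h\,.
\label{ptr}
\end{equation}

\subsection{Braided endomorphisms}

A system $\NXN\subset\End(N)$ is a set of inequivalent irreducible
endomorphisms of finite dimension which contains $\id_N$ (labelled $0$) and is
closed, as a set of sectors, under conjugation and decomposition of products.
Let $\Sigma$ be the set of finite direct sums of its members. A braiding is a
family of unitaries $\eps^+(\la,\mu)\in\Hom(\la\mu,\mu\la)$, $\la,\mu\in\Sigma$,
which is natural in both variables and satisfies
\[ \eps^+(\la,\mu\nu)=\mu(\eps^+(\la,\nu))\,\eps^+(\la,\mu)\,,\qquad
\eps^+(\la\mu,\nu)=\eps^+(\la,\nu)\,\la(\eps^+(\mu,\nu))\,. \]
The opposite braiding is $\eps^-(\la,\mu)=\eps^+(\mu,\la)^*$. The statistics
phase $\om_\si\in\mathbb T$ of $\si\in\NXN$ is given by
$R_\si(\eps^\pm(\si,\si))=\om_\si^{\pm1}1$. We put
\begin{equation}
Y_{\la,\mu}=\om_\la\om_\mu\sum_{\si\in\NXN}d_\si\om_\si^{-1}\lan\si,\la\mu\ran\,,
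\qquad \la,\mu\in\NXN\,,
\label{Y}
\end{equation}
so that $Y_{0,\mu}=d_\mu$. The S-matrix is a scalar multiple of $Y$, and the
T-matrix is a scalar multiple of $\mathrm{diag}(\om_\la)$. The braiding is
non-degenerate if $\id_N$ is the only $\si\in\NXN$ with
$\eps^+(\si,\nu)=\eps^-(\si,\nu)$ for all $\nu\in\NXN$. For a finite system with
non-degenerate braiding and global index $w=\sum_\la d_\la^2$, Rehren's theorem
\cite{R} states that $S=w^{-1/2}Y$ and the suitably normalized $T$ generate a
unitary representation of $SL(2;\mathbb Z)$. In particular
\begin{equation}
\sum_\mu Y_{\la,\mu}\,d_\mu=w\,\delta_{\la,0}\,.
\label{rehren}
\end{equation}

\subsection{$\al$-Induction for braided subfactors}

\begin{assumption}
\label{ass1}
Let $N\subset M$ be a type III subfactor of finite index with inclusion map
$\io$. Let $\NXN$ be a finite braided system such that
$\theta=\iob\io\in\Sigma$.
\end{assumption}

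We choose sets $\XX MN$, $\XX NM$ and $\MXM\ni\id_M$ of representatives for the
irreducible subsectors of the $[\io\la]$, $[\la\iob]$ and $[\io\la\iob]$,
$\la\in\NXN$, and let $\cX$ be the union of the four sets. From now on $A,B,C$
range over $\{N,M\}$, and a morphism is always a finite direct sum of members of
some $\XX BA\subset\Mor(A,B)$.

The sectors $[x]$, $x\in\cX$, span a $*$-algebra $\cF$ with $[x]^*=[\bar x]$ and
unit $1=[\id_N]+[\id_M]$, where non-composable sectors have product zero. Its
corner $[\id_M]\cF[\id_M]$ is the $M$-$M$ fusion rule algebra. We extend
$\lan\cdot,\cdot\ran$ to the inner product on $\cF$ for which $\cX$ is
orthonormal. Frobenius reciprocity reads
$\lan ab,c\ran=\lan b,a^*c\ran=\lan a,cb^*\ran$. It shows that the elements
$D_{B,A}=\sum_{x\in\XX BA}d_x[x]$ satisfy
\begin{equation}
[y]\,D_{B,A}=d_y\,D_{C,A}\,,\qquad y\in\Mor(B,C)\,.
\label{PF}
\end{equation}
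Taking dimensions and conjugates, we find $\sum_{x\in\XX BA}d_x^2=w$ for all
$A,B$.

Put $u=r_\io$ and $v=\bar r_\io$, so that $v^*u=u^*\iob(v)=1$ and $M=Nv$. For
$\la\in\Sigma$ the induced endomorphisms $\al^\pm_\la$ of $M$ are defined by
$\iob\al^\pm_\la=\Ad(\eps^\pm(\la,\theta))\circ\la\iob$ \cite{LR,BE1}.
Naturality, applied to $\iob(v)\in\Hom(\theta,\theta^2)$, shows that they are
well defined, with
\begin{equation}
\al^\pm_\la\io=\io\la\,,\qquad \al^\pm_\la(v)=\eps^\pm(\la,\theta)^*v\,.
\label{alpha}
\end{equation}
Checking on $v$ gives $\al^\pm_{\la\mu}=\al^\pm_\la\al^\pm_\mu$ and
$\Hom(\la,\mu)\subset\Hom(\al^\pm_\la,\al^\pm_\mu)$. Also
$d_{\al^\pm_\la}=d_\la$ by (\ref{alpha}). Hence $r_\la,\bar r_\la$ are standard
solutions for $\al^\pm_\la$, and $[\la]\mapsto[\al^\pm_\la]$ is a
$*$-homomorphism. Neither irreducibility of $N\subset M$ nor chiral locality is
assumed.

We write $\la^\pm_N=\la$ and $\la^\pm_M=\al^\pm_\la$. We need the fact that
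these can be moved past any morphism (cf.\ \cite[Sect.~3.3]{BEK} and
\cite{BEK3}), and we include a proof.

\begin{lemma}
\label{cross}
Fix $\la\in\Sigma$ and a sign. There are unitaries
$e(x)=e^\pm_\la(x)\in\Hom(\la^\pm_Bx,\,x\la^\pm_A)$, for all morphisms
$x:A\to B$, such that
\begin{enumerate}
\item[(a)] $e(xy)=(1_x\ot e(y))(e(x)\ot1_y)$,
\item[(b)] $e(y)(1\ot t)=(t\ot1)e(x)$ for $t\in\Hom(x,y)$,
\item[(c)] $e(\io)=1$, $e(\iob)=\eps^\pm(\la,\theta)$, and
$e(\mu)=e(\al^+_\mu)=e(\al^-_\mu)=\eps^\pm(\la,\mu)$ for $\mu\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $e$ on $\io$, $\iob$ and $\mu\in\Sigma$ by (c), and on composable
strings of these by (a). A string $x$ from $N$ to $N$ is a product of members
of $\Sigma$ and copies of $\iob\io$. For such a string $e(x)=\eps^\pm(\la,x)$,
and (b) is naturality of the braiding. By (a), relation (b) for $t$ is
equivalent to (b) for $t\ot1_\io$, and also to (b) for $1_{\iob}\ot t$. So it
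holds for all strings.

Any morphism $x$ admits an isometry $s\in\Hom(x,y)$ into a string $y$. Put
$e(x)=(s^*\ot1)e(y)(1\ot s)$. By (b) for strings this is unitary and independent
of $y$ and $s$, and (a) and (b) persist. Finally, applying (a) to both sides of
$\al^+_\mu\io=\io\mu=\al^-_\mu\io$ gives the rest of (c).
\end{proof}

\section{Gauss Sums and Modular Invariants}
\label{sec-modinv}

\subsection{Statistics phases and $\al$-induction}

\begin{definition}
For $\la,\mu\in\NXN$ we put $Z_{\la,\mu}=\lan\al^+_\la,\al^-_\mu\ran$.
\end{definition}

These are non-negative integers, and $Z_{0,0}=1$ because $M$ is a factor. Both
commutation relations will follow by computing a trace and taking its complex
conjugate.

\begin{lemma}
\label{twist}
Let $\si\in\NXN$, let $\beta$ be an $M$-$M$ morphism and let
$s\in\Hom(\al^\pm_\si,\beta)$. Then
\[ \Tr\big((s^*\ot s)\,e^\pm_\si(\beta)\big)=\om_\si^{\pm1}\|s\|^2\,. \]
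\end{lemma}

\begin{proof}
By the trace property and Lemma \ref{cross}(b,c), the left-hand side equals
\[ \Tr\big((s^*\ot1)\,e^\pm_\si(\beta)\,(1\ot s)\big)
=\Tr\big((s^*s\ot1)\,\eps^\pm(\si,\si)\big)\,. \]
Now take the partial trace over the second copy of $\al^\pm_\si$.
\end{proof}

\begin{corollary}
\label{corT}
If $Z_{\la,\mu}\ne0$ then $\om_\la=\om_\mu$.
\end{corollary}

\begin{proof}
Let $0\ne s\in\Hom(\al^+_\la,\al^-_\mu)$. Lemma \ref{twist}, applied to $s$ and
to $s^*$, gives
\[ \Tr\big((s^*\ot s)\,\eps^+(\la,\mu)\big)=\om_\la\|s\|^2\,,\qquad
\Tr\big((s\ot s^*)\,\eps^-(\mu,\la)\big)=\om_\mu^{-1}\|s\|^2\,. \]
The left-hand sides are complex conjugate.
\end{proof}

We now come to the identity (\ref{gauss}).

\begin{proposition}
\label{propG}
For every $M$-$M$ morphism $\beta$ we have
\[ \sum_{\si\in\NXN}d_\si\om_\si^{-1}\lan\al^+_\si,\beta\ran
=\sum_{\si\in\NXN}d_\si\om_\si^{-1}\lan\al^-_\si,\beta\ran\,. \]
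\end{proposition}

\begin{proof}
Put $\rho=\iob\beta\io\in\Sigma$ and
\[ U=1_{\iob\beta}\ot v\ot1_{\beta\io}\in\Hom(\iob\beta\beta\io,\rho\rho)\,,
\qquad G^\pm=\Tr\big(U^*\eps^\pm(\rho,\rho)\,U\big)\,. \]
Since $\eps^-(\rho,\rho)=\eps^+(\rho,\rho)^*$, we have $G^-=\overline{G^+}$. It
therefore suffices to show that
\begin{equation}
G^\pm=d_\io\sum_\si d_\si\om_\si^{\pm1}\lan\al^\pm_\si,\beta\ran\,.
\label{Gpm}
\end{equation}
We fix the sign and omit it from $G$, $\eps$, $e$ and $\al$.

The space $\Hom(\io\si,\beta\io)=\Hom(\al_\si\io,\beta\io)$ contains the subspace
$K_\si=\Hom(\al_\si,\beta)\ot1_\io$. Let $t$ run through an orthonormal basis of
$K_\si$ and one of $K_\si^\perp$. The Frobenius transforms $\hat t=\iob(t)u$ then
form an orthonormal basis of $\Hom(\si,\rho)$, so that
$1_\rho=\sum_{\si,t}d_\si\,\hat t\,\hat t^*$. By naturality
$G=\sum_{\si,t}d_\si G_t$, where
\[ G_t=\Tr\big(U^*(1_\rho\ot\hat t)\cdot\eps(\si,\rho)\cdot
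(\hat t^*\ot1_\rho)U\big)\,. \]
Using $v^*\hat t=t$ and Lemma \ref{cross}(a,c), the three factors are
\[ 1_{\iob\beta}\ot t\,,\qquad e_\si(\iob\beta)\ot1_\io\,,\qquad
t'\ot1_{\beta\io}\,, \]
with $t'=\hat t^*\,\iob\beta(v)\in\Hom(\iob\beta,\si\iob)$. Only the first of
them acts on the last $\io$. Tracing out this $\io$ by (\ref{ptr}), we get
\[ G_t=\Tr\big((1_{\iob\beta}\ot R_\io(t))\;e_\si(\iob\beta)\;
(t'\ot1_\beta)\big)\,. \]

As $R_\io$ is the adjoint of $s\mapsto s\ot1_\io$, it vanishes on
$K_\si^\perp$, and those $t$ do not contribute. If $t=s\ot1_\io\in K_\si$, then
$R_\io(t)=d_\io s$ and $d_\io\|s\|^2=1$. Moreover (\ref{alpha}) gives
\[ t'=u^*\,\iob\big(s^*\beta(v)\big)=u^*\,\iob\big(\eps(\si,\theta)^*v\,s^*\big)
=\eps(\si,\theta)^*\,\iob(s^*)=e_\si(\iob)^*(1_{\iob}\ot s^*)\,. \]
The factor $e_\si(\iob)^*$ cancels against the last factor of
$e_\si(\iob\beta)=(1_{\iob}\ot e_\si(\beta))(e_\si(\iob)\ot1_\beta)$. By Lemma
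\ref{twist} we are left with
\[ G_t=d_\io\,\Tr\Big(1_{\iob}\ot\big[(1_\beta\ot s)\,e_\si(\beta)\,
(s^*\ot1_\beta)\big]\Big)=d_\io^2\,\om_\si^{\pm1}\|s\|^2
=d_\io\,\om_\si^{\pm1}\,. \]
There are $\lan\al_\si,\beta\ran$ such basis vectors, which proves (\ref{Gpm}).
\end{proof}

\subsection{Modular invariants for braided subfactors}

\begin{theorem}
\label{thmMod}
Under Assumption \ref{ass1}, the matrix $Z$ commutes with $Y$ and with $T$.
\end{theorem}

\begin{proof}
Commutation with $T$ is Corollary \ref{corT}. The same corollary lets us replace
$\om_\nu$ by $\om_\mu$ in $\sum_\nu Y_{\la,\nu}Z_{\nu,\mu}$, and by $\om_\la$ in
$\sum_\nu Z_{\la,\nu}Y_{\nu,\mu}$. Then (\ref{Y}) and Frobenius reciprocity give
\begin{align*}
(YZ)_{\la,\mu}&=\om_\la\om_\mu\sum_{\si,\nu}d_\si\om_\si^{-1}
\lan\bar\la\si,\nu\ran\lan\al^+_\nu,\al^-_\mu\ran
=\om_\la\om_\mu\sum_\si d_\si\om_\si^{-1}\lan\al^+_\si,\al^+_\la\al^-_\mu\ran\,,\\
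(ZY)_{\la,\mu}&=\om_\la\om_\mu\sum_{\si,\nu}d_\si\om_\si^{-1}
\lan\si\bar\mu,\nu\ran\lan\al^-_\nu,\al^+_\la\ran
=\om_\la\om_\mu\sum_\si d_\si\om_\si^{-1}\lan\al^-_\si,\al^+_\la\al^-_\mu\ran\,.
\end{align*}
These agree by Proposition \ref{propG} with $\beta=\al^+_\la\al^-_\mu$.
\end{proof}

\begin{corollary}
For a non-degenerate braiding, $Z$ is a modular invariant.
\end{corollary}

\subsection{Generating property of $\al$-induction}

For the remaining results we add the following

\begin{assumption}
\label{ass2}
Assumption \ref{ass1} holds and the braiding is non-degenerate.
\end{assumption}

Theorem \ref{thmMod} and (\ref{rehren}) then yield
\begin{equation}
\sum_{\la,\mu}d_\la Z_{\la,\mu}d_\mu=\sum_\mu(YZ)_{0,\mu}\,d_\mu
=\sum_{\la,\mu}Z_{0,\la}Y_{\la,\mu}\,d_\mu=w\,.
\label{dZd}
\end{equation}

\begin{theorem}
\label{thmGen}
Under Assumption \ref{ass2} we have
\[ \sum_{\la,\mu\in\NXN}d_\la d_\mu[\al^+_\la][\al^-_\mu]
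=w\sum_{\beta\in\MXM}d_\beta[\beta]\,. \]
In particular, each $\beta\in\MXM$ is contained in some $\al^+_\la\al^-_\mu$.
\end{theorem}

\begin{proof}
The elements $a_\pm=\sum_\la d_\la[\al^\pm_\la]$ are self-adjoint. They satisfy
$a_\pm^2=wa_\pm$ by (\ref{PF}), and $\lan a_+,a_-\ran=w$ by (\ref{dZd}). Hence
$\lan a_+a_-,a_+a_-\ran=\lan a_+^2,a_-^2\ran=w^3$. Pairing with $D_{M,M}$ is
taking the dimension, so $\lan wD_{M,M},a_+a_-\ran$ and
$\lan wD_{M,M},wD_{M,M}\ran$ also equal $w^3$. Thus $a_+a_--wD_{M,M}$ has norm
zero.
\end{proof}

\section{Representations of the Fusion Rule Algebra}
\label{sec-rep}

Assumption \ref{ass2} is in force throughout this section.

\subsection{An orthogonality relation}

A signed word $W$ is a formal product, possibly empty, of symbols $\la^+$ and
$\la^-$ with $\la\in\Sigma$. Let $W_A\in\End(A)$ be the corresponding product of
the $\la^\pm_A$. For a morphism $x:A\to B$ we define unitaries
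$e_W(x)\in\Hom(W_Bx,xW_A)$ by
\[ e_\emptyset(x)=1\,,\qquad e_{\la^\pm}(x)=e^\pm_\la(x)\,,\qquad
e_{WW'}(x)=(e_W(x)\ot1)(1\ot e_{W'}(x))\,. \]
They again satisfy (a) and (b) of Lemma \ref{cross}. For $f\in\Hom(W_A,W'_A)$ we
put
\[ F_x(f)=e_{W'}(x)^*\,(1_x\ot f)\,e_W(x)\,,\qquad
x\cdot f=R_x(F_x(f))\in\Hom(W_B,W'_B)\,, \]
and we let $x$ act as zero on intertwiners over the other factor.

\begin{lemma}
\label{action}
This defines a unital action of $\cF$ on $\Hom(W_N,W'_N)\oplus\Hom(W_M,W'_M)$.
If $W=W'$, then $x\cdot1_{W_A}=d_x1_{W_B}$ and $\Tr(x\cdot f)=d_x\Tr(f)$ for
$x:A\to B$ and $f\in\Hom(W_A,W_A)$.
\end{lemma}

\begin{proof}
If isometries $s_i\in\Hom(x_i,x)$ decompose $x$, then (b) gives
$F_x(f)=\sum_i(1\ot s_i)F_{x_i}(f)(1\ot s_i^*)$. So $x\cdot f$ depends only on
$[x]$, and does so additively. By (a),
\[ F_{xy}(f)=(e_{W'}(x)^*\ot1_y)\,(1_x\ot F_y(f))\,(e_W(x)\ot1_y)\,. \]
Applying $R_{xy}=R_xR_y$ and (\ref{ptr}) gives $(xy)\cdot f=x\cdot(y\cdot f)$.
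The remaining claims are immediate from the unitarity of $e_W(x)$.
\end{proof}

For the rest of this subsection let $W=\la^+\bar\mu^-$ and
$W'=\la'^+\bar\mu'^-$, where $\la,\mu,\la',\mu'\in\NXN$.

\begin{lemma}
\label{average}
For $f\in\Hom(W_A,W'_A)$ we have
\[ D_{B,A}\cdot f=\delta_{\la,\la'}\delta_{\mu,\mu'}\,\frac w{d_\la d_\mu}\,
\Tr(f)\,1_{W_B}\,. \]
\end{lemma}

\begin{proof}
Since $[\io]D_{N,A}=d_\io D_{M,A}$, it is enough to treat $B=N$. Call an
intertwiner $g$ between two signed words over $N$ central if
$F_\nu(g)=g\ot1_\nu$ for all $\nu\in\NXN$. The element $g=D_{N,A}\cdot f$
satisfies $\nu\cdot g=d_\nu g$ by (\ref{PF}). Therefore
\[ (g\ot1_\nu|F_\nu(g))=(g|\nu\cdot g)=d_\nu\|g\|^2
=\|g\ot1_\nu\|^2=\|F_\nu(g)\|^2\,, \]
and so $g$ is central.

Products and tensor products of central intertwiners are central. By naturality
of the braiding, so is any intertwiner between two words whose symbols all have
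the same sign. Hence for any central $g\in\Hom(W_N,W'_N)$ the Frobenius
transform
\[ \tilde g=(r_{\la'}^*\ot1_{\bar\mu'\mu})(1_{\bar\la'}\ot g\ot1_\mu)
(1_{\bar\la'\la}\ot r_\mu) \]
is central from $\bar\la'^+\la^+$ to $\bar\mu'^-\mu^-$. For $\si\in\NXN$,
$s\in\Hom(\si,\bar\la'\la)$ and $t\in\Hom(\si,\bar\mu'\mu)$, the scalar
$t^*\tilde gs$ is then central from $\si^+$ to $\si^-$. If it is non-zero, this
means $\eps^+(\si,\nu)=\eps^-(\si,\nu)$ for all $\nu$, so that $\si=\id_N$. These
scalars determine $g$. Thus the central intertwiners from $W$ to $W'$ form a
space of dimension at most
$\lan\id,\bar\la'\la\ran\lan\id,\bar\mu'\mu\ran=\delta_{\la,\la'}\delta_{\mu,\mu'}$.

It follows that $D_{N,A}\cdot f$ vanishes unless $W=W'$, in which case it is a
multiple of the identity. Its trace is then $w\Tr(f)$ by Lemma \ref{action},
which fixes the multiple.
\end{proof}

\begin{definition}
Put $H^A_{\la,\mu}=\Hom(\id_A,\la^+_A\bar\mu^-_A)$ and
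$H_{\la,\mu}=H^N_{\la,\mu}\oplus H^M_{\la,\mu}$. Let $\pi_{\la,\mu}$ be the
action of $\cF$ on $H_{\la,\mu}$ given by Lemma \ref{action} for the words
$\emptyset$ and $\la^+\bar\mu^-$.
\end{definition}

By Frobenius reciprocity, $\dim H^N_{\la,\mu}=\delta_{\la,\mu}$ and
$\dim H^M_{\la,\mu}=Z_{\la,\mu}$.

\begin{proposition}
\label{schur}
For $s,t\in H_{\la,\mu}$ and $s',t'\in H_{\la',\mu'}$ we have
\[ \sum_{x\in\cX}(s'|\pi_{\la',\mu'}(x)t')\;\overline{(s|\pi_{\la,\mu}(x)t)}
=\delta_{\la,\la'}\delta_{\mu,\mu'}\,\frac w{d_\la d_\mu}\,(s'|s)\,(t|t')\,. \]
\end{proposition}

\begin{proof}
We may assume that $t,t'$ both lie over $A$ and $s,s'$ both lie over $B$, since
for mixed choices both sides vanish. Let $x\in\XX BA$. As $x$ is irreducible,
\[ c=(s^*\ot1_x)\,e_W(x)^*\,(1_x\ot t)\in\Hom(x,x) \]
is a scalar, and taking its trace gives $d_xc=(s|\pi_{\la,\mu}(x)t)$. Define
$c'$ in the same way from $s',t'$. Then
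\[ \big(s's^*\,\big|\,x\cdot(t't^*)\big)=\Tr(c'c^*)
=d_x^{-1}(s'|\pi_{\la',\mu'}(x)t')\;\overline{(s|\pi_{\la,\mu}(x)t)}\,. \]
Multiply by $d_x$, sum over $x$, and apply Lemma \ref{average} to $f=t't^*$.
\end{proof}

\subsection{Decomposition of the fusion rules}

Let $\cE=\bigoplus_{\la,\mu}B(H_{\la,\mu})$, equipped with the inner product
$\sum_{\la,\mu}w^{-1}d_\la d_\mu\,\tr(a_{\la,\mu}^*b_{\la,\mu})$, where $\tr$ is
the matrix trace.

\begin{theorem}
\label{thmF}
The map $\pi=\bigoplus_{\la,\mu}\pi_{\la,\mu}:\cF\to\cE$ is a unitary
$*$-isomorphism.
\end{theorem}

\begin{proof}
Take $\cX$ as orthonormal basis of $\cF$, and normalized matrix units as
orthonormal basis of $\cE$. Proposition \ref{schur} says that the matrix of
$\pi$ has orthonormal rows, so $\pi$ is a co-isometry. By (\ref{dZd}),
\[ \|\pi(1)\|^2=\frac1w\sum_{\la,\mu}d_\la d_\mu(\delta_{\la,\mu}+Z_{\la,\mu})
=2=\lan1,1\ran\,. \]
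Hence $1$ is orthogonal to $\ker\pi$. If $a\in\ker\pi$ then $a^*a\in\ker\pi$, so
$\lan a,a\ran=\lan1,a^*a\ran=0$. Thus $\pi$ is unitary. It carries left
multiplication by $a$ to left multiplication by $\pi(a)$, and taking adjoints
gives $\pi(a^*)=\pi(a)^*$.
\end{proof}

Note that $\pi([\id_A])$ is the projection onto $\bigoplus_{\la,\mu}H^A_{\la,\mu}$.
The two decompositions are now read off from two corners of $\cF$. Let
$\pi^M_{\la,\mu}$ denote the representation of the $M$-$M$ fusion rule algebra
on $H^M_{\la,\mu}$.

\begin{theorem}
\label{thmMM}
The $M$-$M$ fusion rule algebra is isomorphic to
$\bigoplus_{\la,\mu}\mathrm{Mat}(Z_{\la,\mu})$. Its irreducible representations
are the pairwise inequivalent $\pi^M_{\la,\mu}$ with $Z_{\la,\mu}\ne0$. The
elements
\[ q_{\la,\mu}=\frac{d_\la d_\mu}w\sum_{\beta\in\MXM}
\overline{\tr\,\pi^M_{\la,\mu}(\beta)}\;[\beta] \]
are mutually orthogonal projections with sum $[\id_M]$. If $Z_{\la,\mu}=0$ then
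$q_{\la,\mu}=0$, and otherwise $q_{\la,\mu}$ is the minimal central projection
of the summand $\mathrm{Mat}(Z_{\la,\mu})$.
\end{theorem}

\begin{proof}
The isomorphism $\pi$ maps $[\id_M]\cF[\id_M]$ onto
$\bigoplus_{\la,\mu}B(H^M_{\la,\mu})$. By unitarity, $q_{\la,\mu}$ is the
preimage of the projection onto $H^M_{\la,\mu}$.
\end{proof}

\begin{theorem}
\label{thmMN}
The left action of the $M$-$M$ fusion rule algebra on the span of the $M$-$N$
sectors is unitarily equivalent to $\bigoplus_\la\pi^M_{\la,\la}$.
\end{theorem}

\begin{proof}
The isomorphism $\pi$ maps $[\id_M]\cF[\id_N]$ onto
$\bigoplus_{\la,\mu}B(H^N_{\la,\mu},H^M_{\la,\mu})$. As
$\dim H^N_{\la,\mu}=\delta_{\la,\mu}$, this is $\bigoplus_\la H^M_{\la,\la}$, up
to rescaling the inner product of each summand.
\end{proof}

\begin{corollary}
The $M$-$M$ fusion rules are commutative exactly when no entry of $Z$ exceeds
$1$. The set $\MXM$ has $\sum_{\la,\mu}Z_{\la,\mu}^2$ elements, and $\XX MN$ and
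$\XX NM$ each have $\sum_\la Z_{\la,\la}$ elements.
\end{corollary}

\section{Conclusions and Outlook}
\label{sec-concl}

Modular invariance of $Z$ has been reduced to Lemma \ref{twist} and the trace
formula (\ref{Gpm}). The structure of the fusion rules then follows from the
orthogonality relation and the single number (\ref{dZd}).

The proof of Theorem \ref{thmMod} never uses finiteness of $\NXN$. Only
subsectors of $\iob\beta\io$ occur in Proposition \ref{propG}, and $Z$ has
finitely many non-zero entries in each row and column because
$Z_{\la,\mu}\le\lan\theta\la,\mu\ran$. So $Z$ commutes with $Y$ and
$\mathrm{diag}(\om_\la)$ for infinite braided systems as well, in particular for
braided subfactors of finite index and infinite depth. We do not know what
should replace Sect.~\ref{sec-rep} in that setting.

Finally, Proposition \ref{propG} can be seen at work for the E$_6$ invariant,
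which comes from $SU(2)_{10}\subset SO(5)_1$ \cite{X,BE2}. The sector
$[\al^+_1]$ occurs once in $[\al^+_\si]$ for $\si=1,5,7$, and in no other
$[\al^\pm_\si]$. The proposition therefore asserts
$d_1\om_1^{-1}+d_5\om_5^{-1}+d_7\om_7^{-1}=0$. Up to a common factor this is
$\frac12+\mathrm e^{2\pi\mathrm i/3}-\frac{\sqrt3}2\mathrm i=0$.

\end{document}
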